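\documentclass[12pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{url}

\theoremstyle{definition}
\newtheorem{mydef}{Definition}
\newtheorem{lem}[mydef]{Lemma}
\newtheorem{thm}[mydef]{Theorem}
\newtheorem{example}[mydef]{Example}
\newtheorem{cor}[mydef]{Corollary}

\newcommand{\tp}{\operatorname{tp}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\rest}{\mathord{\upharpoonright}}
\newcommand{\emb}{\hookrightarrow}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ATR}{\mathsf{ATR}_0}
\newcommand{\ACA}{\mathsf{ACA}_0}

\begin{document}

\parindent 0pt
\parskip 5pt

\title{Finite Ramsey theory and Morley sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct Morley sequences for all nonforking types in all first-order theories, using finite Ramsey theory and compactness in place of the Erd\H{o}s--Rado theorem. This removes the simplicity hypothesis from a theorem of Vasey. The construction needs neither Replacement nor Power set, and for countable theories it can be carried out in $\ATR$. It cannot be carried out in $\ACA$: there is a decidable theory with a computable nonforking type all of whose Morley sequences compute $\emptyset^{(\omega)}$.
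\end{abstract}


\keywords{Forking; Morley sequences; Ramsey theory; Reverse mathematics}

\maketitle

\section{Introduction}

Shelah's construction of Morley sequences \cite[Lemma 9.3]{shelah} applies to any nonforking type in any first-order theory. It has a high set-theoretic cost. One starts with a very long independent sequence and applies the Erd\H{o}s--Rado theorem to it, and this takes uncountably many iterations of the power set operation even when the theory is countable.

Grossberg, Iovino and Lessmann \cite{primer} and Baldwin \cite{baldwin} asked whether this cost can be avoided for simple theories. Tsuboi \cite{tsuboi} proved the equivalence of forking and dividing in such theories without the Erd\H{o}s--Rado theorem. Vasey \cite{vasey} built the Morley sequences themselves from Ramsey's theorem and compactness, in a set theory with two iterations of the power set. He also raised the problem of determining the proof-theoretic strength of their existence.

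Vasey's hypothesis is that forking has \emph{dual finite character}, which makes a limit of independent sequences independent. By an argument of Kaplan included in \cite{vasey}, that hypothesis is equivalent to simplicity. Outside simple theories there is the familiar construction from a global invariant type, but a nonforking type need not have an invariant extension. We know of no earlier proof of the general case that avoids the Erd\H{o}s--Rado theorem.

We give such a proof here. The statement (Corollary \ref{morley}) is classical in ZFC; what is new is that it is provable with no use of Replacement or Power set, and in the subsystem $\ATR$ of second-order arithmetic when the data are countable (Theorem \ref{upper}). Nothing is assumed about the theory, and nonforking may be replaced by any invariant partial type. We also show that the general statement is not provable in $\ACA$ (Theorem \ref{lower}).

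Instead of extracting indiscernibles from a given independent sequence, we shrink a closed class of types of finite sequences, making sure that every member can still be prolonged by an independent element. After $\omega^\omega$ steps (a countable ordinal), only indiscernible sequences are left.

Some ingredients have well-known ancestors. Shrinking a compact object when continuity is available on one side only recalls the Ellis--Numakura lemma \cite{ellis}. Lemma \ref{cones} imitates the classical proof of Ramsey's theorem by end-homogeneous sets \cite{er}. Lemma \ref{homog} is a form of the usual passage from Ramsey classes to generalized indiscernibles (see \cite{scow}).

\section{Preliminaries}

Fix a complete theory $T$, a set of parameters $B$, and a finite tuple of variables $\bar{x}$. We speak of a monster model for convenience; Section \ref{strength} explains how to do without it. Of forking we use only invariance, monotonicity, extension, and the fact that a type forks exactly when one of its formulas does.

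We identify a finite linear order of size $m$ with $m = \{0, \ldots, m-1\}$. If $e$ is a linear order of size $d$ and $g \subseteq d$, then $e(g)$ is the set of elements of $e$ whose positions lie in $g$.

Let $S_m$ be the compact space of complete types over $B$ in $m$ copies $\bar{x}_0, \ldots, \bar{x}_{m-1}$ of $\bar{x}$. Its members have \emph{length} $m$, and $[\phi]$ is the clopen set given by a formula $\phi$. Each formula is regarded as coming with a specified length. For $w \in S_m$ and $e \subseteq m$, we write $w \rest e \in S_{|e|}$ for the type of the subsequence indexed by $e$. Thus $w \rest e(g) = (w \rest e) \rest g$. We write $r \le w$ if $r = w \rest e$ for some $e$. We call $w$ \emph{indiscernible} if $w \rest e$ depends only on $|e|$.

\begin{mydef}
Let $A \subseteq B$, let $p(\bar{x}) \in S(B)$, and let $I$ be a linear order. A sequence $\langle \bar{a}_i \mid i \in I \rangle$ of realizations of $p$ is a \emph{Morley sequence for $p$ over $A$} if it is indiscernible over $B$ and no $\tp(\bar{a}_i / B \bar{a}_{<i})$ forks over $A$.
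\end{mydef}

The following records what we need of independence.

\begin{mydef}\label{scheme}
An \emph{extension scheme} assigns to each $r \in S_m$, $m < \omega$, a nonempty closed set $X(r) \subseteq S_{m+1}$ such that for all $s \in X(r)$:
\begin{enumerate}
\item $s \rest m = r$.
\item (Monotonicity) $s \rest (e \cup \{m\}) \in X(r \rest e)$ for all $e \subseteq m$.
\end{enumerate}
\end{mydef}

No continuity of $X(r)$ in $r$ is required.

\begin{example}\label{forking-scheme}
Suppose $p(\bar{x}) \in S(B)$ does not fork over $A \subseteq B$. Then
\[
X(r) := \{ \tp(\bar{a}\bar{c}/B) \mid \bar{a} \models r,\ \bar{c} \models p,\ \tp(\bar{c}/B\bar{a}) \text{ does not fork over } A \}
\]
is an extension scheme. More generally, a consistent $B$-invariant global partial type $\pi(\bar{x})$ gives a scheme: require $\bar{c}$ to satisfy the formulas of $\pi$ that are over $B\bar{a}$.
\end{example}

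\section{Morley sequences in arbitrary theories}\label{main}

Fix an extension scheme $X$. A limit of independent sequences may fail to be independent. We therefore work with closed classes whose members are only required to have independent \emph{extensions}.

\begin{mydef}
An \emph{$X$-class} is a nonempty $K \subseteq \bigcup_m S_m$ such that:
\begin{enumerate}
\item $K$ is \emph{closed}: each $K_m := K \cap S_m$ is closed.
\item $K$ is \emph{hereditary}: $r \le w \in K$ implies $r \in K$.
\item $X(r) \cap K \neq \emptyset$ for all $r \in K$.
\end{enumerate}
\end{mydef}

The collection of all types is an $X$-class. By compactness, the intersection of a downward directed family of $X$-classes is an $X$-class. Our first goal is to be able to append a whole sequence, each term of which is independent from what came before the sequence.

\begin{mydef}
A \emph{sum} of $r \in S_m$ and $t \in S_n$ is a type $w \in S_{m+n}$ whose first $m$ terms have type $r$, whose last $n$ terms have type $t$, and such that $w \rest (m \cup \{j\}) \in X(r)$ whenever $m \le j < m+n$. We say $K$ \emph{has sums} if any $r, t \in K$ have a sum in $K$.
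\end{mydef}

For fixed $r$ and $n$, being a sum of $r$ and some type of length $n$ is a closed condition on $w$.

\begin{lem}\label{sums}
Every $X$-class $K$ contains an $X$-class $K^+$ that has sums.
\end{lem}
\begin{proof}
We first find an $X$-class $J \subseteq K$ that is directed under $\le$. Say a formula \emph{occurs} in $w$ if it belongs to some $r \le w$ of the appropriate length. Going through the formulas in a fixed well-ordering, build a maximal set $\Psi$ such that for each finite $\Psi_0 \subseteq \Psi$ there is a member of $K$ in which all formulas of $\Psi_0$ occur. For such $\Psi_0$ let
\[
J(\Psi_0) := \{ r \mid r \le w \text{ for some } w \in K \text{ in which all formulas of } \Psi_0 \text{ occur} \}.
\]
This is nonempty and hereditary. It is closed because the length of $w$ can be bounded in terms of $\Psi_0$ and the length of $r$. Restricting a member of $X(w) \cap K$ gives a member of $X(r) \cap J(\Psi_0)$. So each $J(\Psi_0)$ is an $X$-class, and so is their intersection $J$.

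Let $r \in J_m$ and $t \in J_n$. By maximality, every $\phi \in t$ is in $\Psi$. Since $r \in J(\Psi_0 \cup \{\phi\})$, there is $u \in J(\Psi_0)$ of length at most $m+n$ such that $r \le u$ and $\phi$ occurs in $u$. By compactness, a single $u$ works for all $\Psi_0$ and all $\phi \in t$. Then $u \in J$. Also $t \le u$, since $u$ has finitely many restrictions and $t$ is closed under conjunction. Thus $J$ is directed.

For $r \in J$, let $J^r$ be the set of $t \in J$ such that $r$ and $t$ have a sum in $J$. It is closed and hereditary, and contains the type of length $0$. If $w \in J$ is a sum of $r$ and $t$, then by monotonicity any member of $X(w) \cap J$ is a sum of $r$ and some $t' \in X(t)$. So $J^r$ is an $X$-class. Monotonicity also gives $J^{r'} \subseteq J^r$ when $r \le r'$. Hence $K^+ := \bigcap_{r \in J} J^r$ is an $X$-class.

Finally, let $t_1, t_2 \in K^+$. Given $r \in J$, take a sum $w_1 \in J$ of $r$ and $t_1$, and then a sum $w_2 \in J$ of $w_1$ and $t_2$. By monotonicity, $w_2$ is a sum of $r$ and $u$, where $u$ is a sum of $t_1$ and $t_2$. So the closed set of sums of $t_1$ and $t_2$ meets every $J^r$. By compactness it meets $K^+$.
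\end{proof}

We will shrink $X$-classes by asking that many copies of a type fit together in prescribed finite patterns. The next three lemmas construct the patterns. They belong to finite combinatorics.

For $m \ge 0$, an \emph{$m$-graph} $G$ is a nonempty finite linear order of \emph{vertices} with a nonempty set of $m$-element subsets, the \emph{edges}. We write $|G|$ for the number of vertices. An \emph{embedding} $G \emb H$ is a strictly increasing map sending edges to edges. The images of the vertices and edges form a \emph{copy} of $G$, which need not be induced. We write $H \to (G)_k$ if every $k$-coloring of the edges of $H$ is constant on the edges of some copy of $G$. For $f \subseteq m$, the $|f|$-graph $G \rest f$ has the vertices of $G$ and the edges $e(f)$, for $e$ an edge of $G$.

\begin{mydef}
A nonempty set $\cG$ of $m$-graphs is a \emph{Ramsey family} if any two members embed into a third, and for all $G \in \cG$ and $k \ge 1$ there is $G' \in \cG$ with $G' \to (G)_k$.

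A \emph{Ramsey system} is a sequence $\cH = \langle \cH_m \mid m < \omega \rangle$, where $\cH_m$ is a Ramsey family of $m$-graphs, that is \emph{coherent}: whenever $f \subseteq m$ and $H \in \cH_{|f|}$, there is $H' \in \cH_m$ with $H \emb H' \rest f$.

The system has \emph{degree $n$} if for all $m$ and $k$ there is $H \in \cH_m$ such that every $k$-coloring of the $n$-element sets of vertices of $H$ is constant on the $n$-element subsets of some edge.
\end{mydef}

Let $\bullet$ be the $0$-graph with one vertex. For an $m$-graph $G$ and $l \ge 2$, let $l * G$ be the following $(m+1)$-graph. Its vertices form $l$ consecutive \emph{blocks}, each carrying a copy of $G$. An edge consists of an edge of $G$ in one block together with any vertex of a later block. Define
\[
\cB_0 := \{\bullet\}, \qquad \cB_{m+1} := \{ l * G \mid l \ge 2,\ G \in \cB_m \}.
\]

\begin{lem}\label{blocks}
$\cB$ is a Ramsey system of degree $1$.
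\end{lem}
\begin{proof}
Choosing $l$ blocks of $l' * G'$, and a copy of $G$ in each, gives a copy of $l * G$. It follows by induction that any two members of $\cB_m$ embed into a third.

Next, for $G \in \cB_m$ and $k \ge 1$, there is $G' \in \cB_m$ such that every $k$-coloring of the \emph{vertices} of $G'$ is constant on a copy of $G$. This is trivial for $m = 0$, and if $G'$ works for $G$ then $(kl) * G'$ works for $l * G$. Degree $1$ follows.

We prove the statement about edge colorings by induction on $m$, the case $m = 0$ being trivial. Let $G \in \cB_m$, $l$ and $k$ be given. By Ramsey's theorem, take $l'$ such that every $k$-coloring of the pairs from $l'$ has a homogeneous set of size $l$. Take $G_0 \in \cB_m$ with $G_0 \to (G)_{k^{l'}}$, and let $N$ be its number of edges. Take $G' \in \cB_m$ such that every coloring of its vertices with $k^{l'N}$ colors is constant on a copy of $G_0$.

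Color the edges of $l' * G'$ with $k$ colors. Going from left to right, choose a copy of $G_0$ in each block so that, for $g$ an edge of the $i$th copy and $v$ a vertex of the $j$th copy, $i < j$, the color of $g \cup \{v\}$ is a number $c(i,g,j)$ independent of $v$. This is possible because at most $l'N$ pairs $(i,g)$ have to be considered at stage $j$. Inside the $i$th copy, choose a copy of $G$ on whose edges the map $g \mapsto \langle c(i,g,j) \mid j > i \rangle$ is constant. The color now depends only on $(i,j)$, and the choice of $l'$ gives a monochromatic copy of $l * G$.

Coherence is also proved by induction, and is trivial at $0$. Let $f \subseteq m+1$. If $m \notin f$, then $G \emb G' \rest f$ implies $G \emb (2 * G') \rest f$. If $m \in f$, then $G \emb G' \rest (f \cap m)$ implies $l * G \emb (l * G') \rest f$.
\end{proof}

If $G$ is an $m$-graph and $H$ is a $|G|$-graph, let $H[G]$ be the $m$-graph obtained by drawing $G$ on every edge of $H$. That is, it has the vertices of $H$ and the edges $e(g)$, for $e$ an edge of $H$ and $g$ an edge of $G$. For a Ramsey system $\cH$ and a set $\cG$ of $m$-graphs, let
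\[
\cH[\cG] := \{ H[G] \mid G \in \cG,\ H \in \cH_{|G|} \}.
\]

\begin{lem}\label{subst}
Let $\cH$ be a Ramsey system.
\begin{enumerate}
\item\label{subst1} If $G \emb G' \rest f$ and $H \in \cH_{|G|}$, then $H[G] \emb H'[G'] \rest f$ for some $H' \in \cH_{|G'|}$.
\item\label{subst2} If $\cG$ is a Ramsey family, then so is $\cH[\cG]$.
\item\label{subst3} If $\cG$ is a Ramsey system, then so is $\cH[\cG] := \langle \cH[\cG_m] \mid m < \omega \rangle$.
\end{enumerate}
\end{lem}
\begin{proof}
(\ref{subst1}) Let $u$ be the range of the given embedding. By coherence, take $H'$ with $H \emb H' \rest u$. This map sends an edge $e$ of $H$ to $e'(u)$ for some edge $e'$ of $H'$. If $g$ is an edge of $G$, then $u(g) = g'(f)$ for some edge $g'$ of $G'$. So $e(g)$ is sent to $e'(u(g)) = (e'(g'))(f)$, which is an edge of $H'[G'] \rest f$.

(\ref{subst2}) Given $H_1[G_1]$ and $H_2[G_2]$, embed $G_1$ and $G_2$ into some $G' \in \cG$. By (\ref{subst1}), $H_i[G_i] \emb H_i'[G']$ for some $H_i' \in \cH_{|G'|}$. Embedding $H_1'$ and $H_2'$ into one $H'$, we see that both graphs embed into $H'[G']$.

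Now fix $H[G]$ and $k$. Take $G' \in \cG$ with $G' \to (G)_k$, and let $N$ be its number of edges. Take $H_0 \in \cH_{|G'|}$ such that $H \emb H_0 \rest u$ for every $u \subseteq |G'|$ of size $|G|$, and then $H' \in \cH_{|G'|}$ with $H' \to (H_0)_{k^N}$. Given a $k$-coloring $c$ of the edges of $H'[G']$, color each edge $e$ of $H'$ by the function $g \mapsto c(e(g))$. On some copy of $H_0$ this is always the same function $c_0$. Choose a $c_0$-monochromatic copy of $G$ in $G'$, with vertex set $u$. As in (\ref{subst1}), the embedding $H \emb H_0 \rest u$ yields a copy of $H[G]$, and this copy is $c$-monochromatic.

(\ref{subst3}) follows from (\ref{subst1}) and (\ref{subst2}).
\end{proof}

For an $m$-graph $G$, let $\cone(G)$ be the $(m+1)$-graph obtained by adding a new last vertex to $G$ and to each of its edges. For a Ramsey system $\cH$, define
\[
\cH^c_0 := \{\bullet\}, \qquad \cH^c_{m+1} := \{ \cone(F) \mid F \in \cH[\cH^c_m] \}.
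\]

\begin{lem}\label{cones}
If $\cH$ is a Ramsey system, then so is $\cH^c$. If $\cH$ has degree $n \ge 1$, then $\cH^c[\cB]$ has degree $n+1$.
\end{lem}
\begin{proof}
The cones over a Ramsey family form a Ramsey family. So each $\cH^c_m$ is one, by Lemma \ref{subst}(\ref{subst2}) and induction. Coherence is trivial at $0$. Assume it at $m$, and let $f \subseteq m+1$ and $C \in \cH^c_{|f|}$.

If $m \notin f$, take $G' \in \cH^c_m$ with $C \emb G' \rest f$. For any $H' \in \cH_{|G'|}$ we have $G' \emb H'[G']$, so $C \emb \cone(H'[G']) \rest f$. If $m \in f$, write $C = \cone(H[G])$ and take $G' \in \cH^c_m$ with $G \emb G' \rest (f \cap m)$. Lemma \ref{subst}(\ref{subst1}) gives $H'$ with $H[G] \emb H'[G'] \rest (f \cap m)$, and again $C \emb \cone(H'[G']) \rest f$.

Now assume $\cH$ has degree $n$, and fix $k$. We claim that for every $d$ there is $C_d \in \cH^c_d$ with the following property: for every $k$-coloring of the $(n+1)$-element sets of vertices, there is an edge inside which the color of a set depends only on its last element.

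Let $C_0 := \bullet$. Let $C_{d+1} := \cone(H[C_d])$, where $H \in \cH_{|C_d|}$ witnesses degree $n$ for $k$ colors, and let $v$ be its last vertex. Given a coloring $c$, there is an edge $e$ of $H$ such that $c(u \cup \{v\})$ is the same for all $n$-element $u \subseteq e$. The copy of $C_d$ drawn on $e$ has an edge $g$ as in the claim. Then $g \cup \{v\}$ is as required.

Finally, given $m$, let $G \in \cB_m$ witness degree $1$ for $k$ colors, and color the $(n+1)$-element sets of vertices of $C_{|G|}[G]$. The claim gives an edge $e$ of $C_{|G|}$ and a $k$-coloring of the elements of $e$ such that each $(n+1)$-element subset of $e$ has the color of its last element. This vertex coloring is constant on $e(g)$ for some edge $g$ of $G$. So the original coloring is constant on the $(n+1)$-element subsets of $e(g)$.
\end{proof}

We return to types.

\begin{mydef}
Let $K$ be an $X$-class and $G$ an $m$-graph. A type $r \in S_m$ \emph{fills $G$ in $K$} if there is $w \in K_{|G|}$ with $w \rest e = r$ for every edge $e$ of $G$. For a Ramsey system $\cH$, let
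\[
Q(K, \cH) := \bigcup_{m < \omega} \{ r \in S_m \mid r \text{ fills every member of } \cH_m \text{ in } K \}.
\]
We say $\cH$ is \emph{universal for $K$} if $Q(K, \cH) = K$.
\end{mydef}

The types filling a given graph form a continuous image of a closed set, so $Q(K, \cH)$ is a closed subset of $K$. It is hereditary by coherence: if $r$ fills $H'$ and $H \emb H' \rest f$, then $r \rest f$ fills $H$. Note also:
\begin{equation}\label{compose}\tag{$*$}
\text{if $t$ witnesses that $r$ fills $G$, and $t$ fills $H$, then $r$ fills $H[G]$.}
\end{equation}
In particular, if $\cH$ and $\cG$ are universal for $K$, then so is $\cH[\cG]$.

\begin{lem}\label{homog}
Let $K$ be an $X$-class, $\cG$ a Ramsey family of $m$-graphs, and $Y \subseteq S_m$ a closed set. Assume that for each $G \in \cG$ there is $w \in K_{|G|}$ with $w \rest e \in Y$ for all edges $e$. Then some $s \in Y$ fills every member of $\cG$ in $K$.
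\end{lem}
\begin{proof}
Suppose not. By compactness, each $s \in Y$ has a clopen neighborhood $U$ for which there is $G \in \cG$ such that no $w \in K_{|G|}$ has $w \rest e \in U$ for all edges $e$. Cover $Y$ by finitely many such sets $U_1, \ldots, U_k$, with graphs $G_1, \ldots, G_k$. Embed all the $G_i$ into one $G \in \cG$, take $G' \in \cG$ with $G' \to (G)_k$, and let $w$ be given by the assumption for $G'$. Color an edge $e$ by the least $i$ with $w \rest e \in U_i$. For some $i$ there is a copy of $G_i$ of color $i$. The restriction of $w$ to its vertices contradicts the choice of $G_i$.
\end{proof}

The next lemma is the main step. We apply Lemma \ref{homog} to edges whose initial parts all have \emph{exactly} the same type $r$. The limit is then taken inside the single closed set $X(r)$, which is why dual finite character is not needed.

\begin{lem}\label{step}
Let $K$ be an $X$-class.
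\begin{enumerate}
\item\label{step1} If $K$ has sums, then $Q(K, \cB)$ is an $X$-class.
\item\label{step2} If a Ramsey system $\cH$ is universal for $K$, then $Q(K, \cH^c)$ is an $X$-class.
\end{enumerate}
\end{lem}
\begin{proof}
Write $Q$ for the set in question. It is closed and hereditary, and it contains the type of length $0$ because $K_1 \neq \emptyset$. Let $r \in Q$ have length $m$. We must show that $X(r)$ meets $Q$. It suffices to check the assumption of Lemma \ref{homog} for $Y := X(r)$ and the family $\cB_{m+1}$, respectively $\cH^c_{m+1}$.

(\ref{step1}) Consider $l * G$, where $G \in \cB_m$. Let $t \in K$ witness that $r$ fills $G$. Put $w_1 := t$, and let $w_{j+1} \in K$ be a sum of $w_j$ and $t$. An edge of $l * G$ has the form $g \cup \{v\}$, where $w_l \rest g = r$ and $g$ lies before the block of $v$. By the definition of a sum and monotonicity, $w_l \rest (g \cup \{v\}) \in X(r)$.

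(\ref{step2}) Consider $\cone(H[G])$, where $G \in \cH^c_m$ and $H \in \cH_{|G|}$. Let $t \in K$ witness that $r$ fills $G$. By universality $t$ fills $H$, so by (\ref{compose}) some $w \in K$ witnesses that $r$ fills $H[G]$. Take $w' \in X(w) \cap K$. By monotonicity, the restriction of $w'$ to any edge of the cone is in $X(r)$.
\end{proof}

\begin{thm}\label{indisc-class}
For every extension scheme $X$, there is an $X$-class all of whose members are indiscernible.
\end{thm}
\begin{proof}
Let $\cH^1 := \cB$ and $\cH^{n+1} := (\cH^n)^c[\cB]$. By Lemmas \ref{blocks}, \ref{subst} and \ref{cones}, $\cH^n$ is a Ramsey system of degree $n$. Call an ordinal \emph{$n$-divisible} if it is $\omega^n \cdot \beta$ for some $\beta > 0$.

Define a decreasing sequence $\langle K^\alpha \mid \alpha \le \omega^\omega \rangle$. Let $K^0$ consist of all types, and take intersections at limits. For the successor step:
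\begin{itemize}
\item If $\alpha$ is zero or a successor, let $K^{\alpha+1} := Q((K^\alpha)^+, \cB)$.
\item If $\alpha < \omega^\omega$ is a limit and $n$ is largest such that $\alpha$ is $n$-divisible, let $K^{\alpha+1} := Q(K^\alpha, (\cH^n)^c)$.
\end{itemize}

We show by induction that $K^\alpha$ is an $X$-class, and that $\cH^n$ is universal for $K^\alpha$ whenever $n \ge 1$ and $\alpha$ is $n$-divisible. Successor stages are handled by Lemmas \ref{sums} and \ref{step}.

Let $\delta$ be a limit. Then $K^\delta$ is an $X$-class. Suppose a system $\cG$ satisfies $K^{\alpha+1} \subseteq Q(K^\alpha, \cG)$ for cofinally many $\alpha < \delta$. Then each $r \in K^\delta_m$ fills each $G \in \cG_m$ in cofinally many $K^\alpha$, and hence in $K^\delta$ by compactness. So $\cG$ is universal for $K^\delta$. This applies to $\cG = \cB = \cH^1$. If $\delta$ is $(n+1)$-divisible, $n \ge 1$, it also applies to $\cG = (\cH^n)^c$, since the ordinals that are $n$-divisible but not $(n+1)$-divisible are cofinal in $\delta$. By (\ref{compose}), $\cH^{n+1}$ is then universal for $K^\delta$. This completes the induction.

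Every $\cH^n$ is universal for $K := K^{\omega^\omega}$. Let $r \in K_m$ and $1 \le n \le m$, and let $t_1, \ldots, t_k$ be the distinct restrictions of $r$ of length $n$. Let $H \in \cH^n_m$ witness degree $n$ for $k$ colors, and let $w$ witness that $r$ fills $H$. Give an $n$-element set $u$ of vertices the color $i$ if $w \rest u = t_i$, and the color $1$ if there is no such $i$. The coloring is constant inside some edge $e$. Since $w \rest e = r$, all $k$ colors appear inside $e$. So $k = 1$, and $r$ is indiscernible.
\end{proof}

\begin{cor}[Existence of Morley sequences in arbitrary theories]\label{morley}
Let $T$ be any complete theory, and suppose $p \in S(B)$ does not fork over $A \subseteq B$. For every linear order $I$, there is a Morley sequence for $p$ over $A$ indexed by $I$.
\end{cor}
\begin{proof}
Apply Theorem \ref{indisc-class} to the scheme of Example \ref{forking-scheme} to get $K$. Starting with the type $r_0$ of length $0$, choose $r_{m+1} \in X(r_m) \cap K$. As these types are indiscernible and extend each other, every restriction of $r_n$ of length $m$ equals $r_m$. So the union of the types $r_m(\bar{x}_{i_0}, \ldots, \bar{x}_{i_{m-1}})$, for $i_0 < \cdots < i_{m-1}$ in $I$, is consistent. It is the type of a $B$-indiscernible sequence of realizations of $p$. The nonforking condition follows from $r_{m+1} \in X(r_m)$ and finite character.
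\end{proof}

For a $B$-invariant partial type $\pi$ as in Example \ref{forking-scheme}, the same proof gives a $B$-indiscernible sequence in which each $\bar{a}_i$ realizes the restriction of $\pi$ to $B\bar{a}_{<i}$.

\section{The strength of the existence of Morley sequences}\label{strength}

In a weak theory we read Corollary \ref{morley} syntactically. We are given a complete theory with constants for $B$, and we seek the complete type of the sequence. For $\bar{a}$ of type $r$, the statement that $\psi(\bar{a}, \bar{y})$ forks over $A$ means that there are finitely many formulas $\delta_i(\bar{y}, \bar{z}_i)$ of the language of $T$ and numbers $k_i$ such that the following conditions on new variables $\bar{z}_{i,j}$, $j < \omega$, are consistent with $r$:
\begin{itemize}
\item $\psi(\bar{a}, \bar{y})$ implies $\bigvee_i \delta_i(\bar{y}, \bar{z}_{i,0})$.
\item For each $i$, the $\bar{z}_{i,j}$ have the same type over $A$ and the formulas $\delta_i(\bar{y}, \bar{z}_{i,j})$ are $k_i$-inconsistent.
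\end{itemize}
For fixed $\psi$, $\delta_i$ and $k_i$, this is a closed condition on $r$.

Let $\mathsf{Z}^-$ consist of Extensionality, Pairing, Union, Infinity and Separation, together with the existence of $Y \times Z$ and $Y^{<\omega}$ for all sets $Y, Z$ (so that syntax can be developed). It includes neither Replacement nor Power set. For $\ACA$ (arithmetical comprehension) and $\ATR$ (arithmetical transfinite recursion), see \cite{simpson}.

\begin{thm}\label{upper}
Corollary \ref{morley} is provable:
\begin{enumerate}
\item\label{upper1} In $\mathsf{Z}^-$, when the language and $B$ can be well-ordered.
\item\label{upper2} In $\ATR$, when the language, $B$ and $I$ are countable.
\end{enumerate}
\end{thm}
\begin{proof}
In both cases, code a closed set of types by a set of formulas defining it. Lindenbaum's construction along a well-ordering of the formulas selects a point in each nonempty closed set. It gives compactness, the extension property of forking, and the choices of $r_{m+1}$ in Corollary \ref{morley}. The families $\cH^n_m$ and $(\cH^n)^c_m$ are uniformly computably enumerable, and their properties were proved by arithmetical induction.

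(\ref{upper1}) Each closed set used in Section \ref{main} is definable, so it has a code by Separation. This includes intersections indexed by types, such as $K^+$; the types themselves need not form a set. The step from $K^\alpha$ to $K^{\alpha+1}$ is definable from the well-ordering of the formulas. Represent $\omega^\omega + 1$ by an ordering of $\omega$. The sequence of codes of the $K^\alpha$ is then a subset of the product of $\omega$ with the set of formulas. It exists by Separation, as the union of the partial solutions of the recursion. The same goes for the other recursions.

(\ref{upper2}) Below, ``arithmetical'' allows the given data as parameters. Emptiness and inclusion of coded closed sets are arithmetical. So are codes for finite unions, countable intersections, and images and preimages under restriction. Hence $Q(K, \cH)$ has a code uniformly arithmetical in that of $K$, and universality is an arithmetical property.

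For a formula $\phi$ of length $m+1$ and $\bar{a} \models r \in S_m$, we have $X(r) \subseteq [\phi]$ if and only if $\chi(\bar{y}) \land \neg\phi(\bar{a}, \bar{y})$ forks over $A$ for some $\chi \in p$. By the description of forking above,
\[
\{ r \in S_m \mid X(r) \subseteq [\phi] \} = \bigcup_{i < \omega} N_{\phi,i},
\]
where the $N_{\phi,i}$ are closed sets with uniformly arithmetical codes. A nonempty closed hereditary $K$ fails to be an $X$-class exactly when there are $m, \phi, i$ with $[\phi] \cap K_{m+1} = \emptyset$ and $N_{\phi,i} \cap K_m \neq \emptyset$. So being an $X$-class is arithmetical.

Now consider Lemma \ref{sums}. Whether finitely many given formulas occur in a common member of $K$ is arithmetical. The set $\Psi$ is computable from the answers, so $J$ has an arithmetical code. For $\theta$ of length $n$ and $\phi$ of length $m+1$, let $C_{\theta,\phi}$ be the closed set of all $w \rest m$ such that $w \in J_{m+n}$, the last $n$ terms of $w$ satisfy $\theta$, and $\phi \in w \rest (m \cup \{j\})$ for $m \le j < m+n$. By compactness, $r \in J_m$ and $t \in J_n$ have no sum in $J$ if and only if $r \notin C_{\theta,\phi}$ for some $\theta \in t$ and some $\phi$ with $X(r) \subseteq [\phi]$. Therefore $K^+$ is obtained from $J$ by removing each $[\theta]$ such that
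\[
J_m \cap N_{\phi,i} \not\subseteq C_{\theta,\phi} \quad \text{for some } m, \phi, i.
\]
This gives a uniformly arithmetical code for $K^+$. Each removed $[\theta]$ is disjoint from $J^r$ for an $r$ that can be found arithmetically, so compactness applied to this code justifies the two arguments about $\bigcap_r J^r$.

Thus $\langle K^\alpha \mid \alpha \le \omega^\omega \rangle$ is defined by arithmetical recursion along an ordering that $\ATR$ proves to be well-founded. The induction hypothesis in Theorem \ref{indisc-class} is arithmetical. So are the finite inductions that produce iterated sums and upper bounds in $J$, as they assert that certain closed sets are nonempty. A last arithmetical recursion, of length $\omega$, produces $\langle r_m \mid m < \omega \rangle$.
\end{proof}

Some infinite iteration of the Turing jump is unavoidable. To see this we use parametrized equivalence relations: a Morley sequence will stay in one class when there are finitely many classes, and will have to change class when there are infinitely many.

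\begin{thm}\label{lower}
There is a complete decidable theory with a unique $1$-type $p$ over $\emptyset$, such that $p$ does not fork over $\emptyset$ and the type of any Morley sequence $\langle a_i \mid i < \omega \rangle$ for $p$ over $\emptyset$ computes $\emptyset^{(\omega)}$. Consequently $\ACA$ does not prove Corollary \ref{morley} for countable theories.
\end{thm}
\begin{proof}
The language has a $(2n+2)$-ary relation symbol $E_{n,e}$ for all $n, e < \omega$. Attach a set $O(\bar{z}) \subseteq \omega$ to each tuple of even length: the empty tuple gets $\emptyset$, and
\[
O(\bar{z}xy) := \{ e \mid E_{n,e}(\bar{z}, x, y) \} \quad \text{for } \bar{z} \text{ of length } 2n.
\]
Let $h(e, \bar{z}) \in \{1, 2, \ldots, \infty\}$ be the running time of the $e$th Turing machine on input $e$ with oracle $O(\bar{z})$. We assume that in $k$ steps a machine queries only numbers below $k$. Note that $h(e, \bar{z})$ depends only on the substructure on $\bar{z}$.

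Let $T_0$ be the universal theory saying that $E_{n,e}(\bar{z}, \cdot, \cdot)$ is an equivalence relation on the elements not in $\bar{z}$, with at most $h(e, \bar{z})$ classes. We describe models of $T_0$ by giving these relations for all $(e, \bar{z})$. To \emph{pad} an equivalence relation is to extend it to a larger set by putting all the new points into one old class, or into a single class if there is no old one. Padding respects any bound $h \ge 1$.

\emph{The theory.} We need two observations.

(a) Suppose $M$ and $D = C \cup \{x\}$ are models of $T_0$ with common substructure $C = M \cap D$. Then they amalgamate on $M \cup \{x\}$. For $\bar{z}$ in $C$, put $x$ in the class of $c$ if it is equivalent in $D$ to some $c \in C$. Otherwise put it in a class of $M$ that misses $C$, or in a new class if there is none. The number of classes is then that of $M$ or that of $D$. For $\bar{z}$ contained in just one of $M$ and $D$, pad. For all other $\bar{z}$, use one class.

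(b) Let $L_N := \{ E_{n,e} \mid n, e < N \}$. Suppose $C, D \models T_0$, $|D| \le N$, and $C \rest L_N$ is a substructure of $D \rest L_N$. Then $D \rest L_N$ expands to a model of $T_0$ extending $C$. For the symbols outside $L_N$, pad the relations of $C$, using one class when $\bar{z}$ is not in $C$. For the symbols in $L_N$, only bounds $h < N$ matter, and these are determined by the $L_N$-reduct.

Let $T$ be $T_0$ together with the following axioms: for each $N$ and each model $D = C \cup \{x\}$ of $T_0$ of size at most $N$ (with $C$ possibly empty), every $L_N$-embedding of $C$ extends to an $L_N$-embedding of $D$. By (a), (b) and a union of chains, $T$ is consistent. In an $\omega$-saturated model of $T$, every one-point extension of a finite substructure to a model of $T_0$ is realized. By back-and-forth, $T$ is complete and eliminates quantifiers. Whether an $L_N$-structure of size at most $N$ expands to a model of $T_0$ can be decided by running finitely many machines for $N$ steps, since the remaining relations can be given one class. So $T$ is computably axiomatized, hence decidable. Its models are infinite, and it has a unique $1$-type $p$, because $T_0$ has a unique one-element model.

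\emph{The type $p$ does not fork.} It suffices to find, for each finite tuple $\bar{b}$ of distinct elements, a $c$ such that $\tp(c/\bar{b})$ does not divide over $\emptyset$. Take $c \notin \bar{b}$ as follows. For $\bar{z}$ in $\bar{b}$, put $c$ in a new class if $h(e, \bar{z}) = \infty$, and pad otherwise. For $\bar{z}$ containing $c$, use one class.

Let $\langle \bar{b}_i \mid i < \omega \rangle$ be indiscernible with $\bar{b}_0 = \bar{b}$. Any two terms intersect in the set $R$ of constant coordinates. We add a point $c'$ to $\bigcup_i \bar{b}_i$ so that $\bar{b}_i c' \cong \bar{b}c$ for all $i$. For $\bar{z}$ containing $c'$, use one class. For the other $\bar{z}$, put $c'$ in a new class if $h(e, \bar{z}) = \infty$. If $h(e, \bar{z})$ is finite, each $\bar{b}_i$ that properly contains the entries of $\bar{z}$ requires $c'$ to be equivalent to some $d_i \in \bar{b}_i$. If there is no requirement, pad. If there is more than one, then $\bar{z}$ lies in $R$ and the $d_i$ can be taken in the same coordinate. They are then indiscernible over $\bar{z}$, so they all lie in one of the finitely many classes. Thus the requirements are compatible. We obtain a model of $T_0$, so $c'$ can be found in the monster model, and $\tp(c/\bar{b})$ does not divide.

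\emph{Morley sequences compute jumps.} Let $\langle a_i \mid i < \omega \rangle$ be a Morley sequence for $p$ over $\emptyset$. Its terms are distinct, since $x = a_0$ divides. Fix $n$ and $e$, and put $\bar{b} := a_{<2n}$ and $c := a_{2n}$. If $h(e, \bar{b})$ is finite, then $E_{n,e}(\bar{b}, c, a_{2n+1})$ holds by indiscernibility.

Suppose $h(e, \bar{b}) = \infty$. Amalgamate copies $\bar{b}c_j$ of $\bar{b}c$, $j < \omega$, as follows. For the pair $(e, \bar{b})$, make the $c_j$ pairwise inequivalent. For every other pair $(e', \bar{z})$ with $\bar{z}$ in $\bar{b}$, replace $c$ in its class by all the $c_j$. Pad when $\bar{z}$ contains exactly one of the $c_j$, and use one class when it contains several. The result is a model of $T_0$, so it embeds into the monster model over $\bar{b}$. The formulas $E_{n,e}(\bar{b}, c_j, x)$ are pairwise inconsistent, so $E_{n,e}(\bar{b}, c, x)$ divides over $\emptyset$. Hence $a_{2n+1}$ does not satisfy it.

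We have shown that $O(a_{<2n+2})$ is the Turing jump of $O(a_{<2n})$. So $O(a_{<2n}) = \emptyset^{(n)}$ for all $n$, and the type of the sequence computes $\emptyset^{(\omega)}$.

Finally, the arithmetical sets form an $\omega$-model of $\ACA$ containing $T$ and $p$. Nonforking and being the type of a Morley sequence are arithmetical properties, so they are absolute for this model. Corollary \ref{morley} therefore fails in it.
\end{proof}

Theorems \ref{upper} and \ref{lower} bound the strength of the existence of Morley sequences from both sides, but they do not determine it exactly. Our construction iterates an arithmetical operation $\omega^\omega + \omega$ times, while the example forces only $\omega$ jumps. We do not know whether the $\omega$th jump of the data always computes the type of a Morley sequence.

\end{document}
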